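\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\mr}{\mathring}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Rc}{\overline{\mathrm{Rc}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Div}{\overline{div}}
\DeclareMathOperator{\tr}{tr}

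\begin{document}

\title[Short proofs of stability for Serrin's and Alexandroff's theorems]{Short proofs of stability for Serrin's problem in spaceforms and Alexandroff's theorem in warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Serrin's problem; Heintze--Karcher inequality; Constant mean curvature; Stability; Warped product.}

\begin{abstract}
We give short proofs of the stability theorems of Scheuer and Xia, under weaker hypotheses and with better exponents. Double stability for Serrin's problem in spaceforms follows from the divergence of one vector field and an estimate for functions of one variable. The same estimate, used along Brendle's normal flow after the horizon has been replaced by a cusp, gives stability for the Heintze--Karcher inequality and for constant mean curvature in warped products. No Pohozaev identity, Reilly formula, Schauder estimate or level set flow is needed.
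\end{abstract}

\maketitle

\section{Introduction}

Three classical theorems single out the ball among bounded smooth Euclidean domains. By Alexandroff \cite{Al}, it is the only one whose boundary has constant mean curvature (CMC). By Ros \cite{Ros}, it is the only mean convex one with equality in the Heintze--Karcher inequality (HK). By Serrin \cite{Se}, see also Weinberger \cite{We}, it is the only one on which the solution of $\bar\De f=1$ with zero boundary values has constant normal derivative. Weinberger's argument was carried over to spaceforms in \cite{CV,QX}, and Brendle \cite{Br} extended the first two theorems to a class of warped products which contains the Schwarzschild manifolds.

The stability problem asks what remains true when these conditions hold only approximately. Magnanini and Poggesi \cite{MP} treated the Euclidean case through integral identities. Scheuer \cite{Sch} introduced a level set method, which allowed him to perturb the source term in Serrin's problem together with the normal derivative. Scheuer and Xia \cite{SX} proved such a \emph{double stability} theorem in spaceforms, as well as quantitative forms of Brendle's two results. The purpose of this paper is to give simpler proofs of their three theorems.

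Throughout, $n\geq 2$. We write $\bbM_K$ for the $(n+1)$-dimensional hyperbolic space, Euclidean space or open hemisphere, according as $K=-1,0,1$, and $r$ for the distance to its origin. The $C^{k,\be}$- and $L^p$-norms on a set $U$ are $\abs{\cdot}_{k,\be,U}$ and $\|\cdot\|_{p,U}$. The outward unit normal is $\nu$, and $\mr A$ is the tracefree second fundamental form.

\begin{thm}[Double stability in Serrin's problem]\label{thm:Serrin}
Let $0<\be<1$ and let $\Om$ be a bounded $C^{2,\be}$-domain with $\bar\Om\subset\bbM_K$, which satisfies the interior ball condition with radius $\rho$. Let $\phi\in C^0(\bar\Om)$ be positive and let $f\in C^{2,\be}(\bar\Om)$ solve
\begin{equation}\label{equation}
\bar\De f+(n+1)Kf=\phi\quad\text{in }\Om,\qquad f=0\quad\text{on }\del\Om.
\end{equation}
Then for every $R\in\bbR$ and every $0<\ga\leq\frac{\be}{1+\be}$,
\begin{equation}\label{Serrin-estimate}
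\|\mr A\|_{2,\del\Om}^2\leq C\big(\|f_\nu-R\|_{1,\del\Om}+\|\phi-1\|_{1,\Om}\big)^{\ga},
\end{equation}
where $C=C(n,\abs{f}_{2,\be,\Om},\|1/\phi\|_{\infty,\Om},\rho^{-1},\abs{\del\Om},\max_{\bar\Om}r)$. If $K=1$, the constant may blow up as $\max_{\bar\Om}r\to\pi/2$.
\end{thm}

\begin{rem}
This contains \cite[Thm.~1.1]{SX}. There the source has the form $\phi(f)$ with $\phi\in C^1$, the boundary is connected, $R$ is a particular constant and $\ga=\be/(2+\be)$. Moreover, the bracket in \eqref{Serrin-estimate} contains two further nonnegative terms, formed from the first and second primitives of $\phi$.
\end{rem}

The proof in \cite{SX} combines a Pohozaev identity with a chain of integrations by parts. It then follows the gradient flow of $f$, selects an almost umbilical level set and compares it with $\del\Om$. We replace the first half by two applications of the product rule (Lemma~\ref{lem:identity}). We replace the second half by the observation that a H\"older function stays above half its boundary value along a normal segment of controlled length (Lemma~\ref{lem:segment}).

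The ingredients of Lemma~\ref{lem:identity} are known. The function $P$ is that of \cite{We,CV,QX}. The field $V\bar\n f-f\bar\n V$ and the tensor $\bar\n^2f+Kf\bar g$ are used in \cite{LX,SX}. For $\phi=1$ the resulting formula is the one of \cite{MP} if $K=0$ and of \cite{SX} if $K=\pm1$. For related identities see \cite{MMP} in Euclidean space and \cite{AF} on manifolds with a conformal vector field. The saving here comes from subtracting from the field and the tensor their values on a centred ball \emph{before} differentiating. The Pohozaev terms and the primitives of $\phi$ then never appear.

For the other two theorems, let
\[
\bar M=[0,\bar r)\times\bbS^n,\qquad \bar g=dr^2+\vt^2(r)\sigma,
\]
where $\sigma$ is the round metric. Let $M\subset\{r>0\}$ be a closed embedded hypersurface which bounds a relatively compact domain $\Om$, either alone or together with the horizon $\{r=0\}$. We assume the interior ball condition with radius $\rho$ along $M$, and we write $H_1=H/n$ for the normalised mean curvature. Brendle's conditions \eqref{H1}--\eqref{H4} on $\vt$ are recalled in Section~\ref{sec:warped}.

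\begin{thm}[Stability of HK]\label{thm:HK}
Assume \eqref{H1}--\eqref{H3}. Let $M$ be of class $C^2$ with $H>0$. Then
\[
\int_M\abs{\mr A}^3\leq C\de,\qquad\text{where}\quad \de=\int_M\Big(\frac{\vt'}{H_1}-\bar g(\vt\del_r,\nu)\Big)
\]
and $C=C(n,\vt,\rho^{-1},\max_Mr,(\min_Mr)^{-1})$. If $C$ may also depend on $\abs{M}$, then $\|\mr A\|_{2,M}^2\leq C\de^\ga$ for every $0<\ga\leq\frac23$.
\end{thm}

\begin{thm}[Stability in the CMC problem]\label{thm:CMC}
Assume \eqref{H1}--\eqref{H4}. Let $M$ be of class $C^{2,\be}$ with $0<\be<1$, and let $r_0=\max_Mr$. Then for every $\cH\in\bbR$ and every $0<\ga\leq\frac1{3(n+2)}$, the Hausdorff distance satisfies
\[
d(M,\{r=r_0\})\leq C\|H_1-\cH\|_{1,M}^{\ga}.
\]
Here $C$ depends on the quantities in Theorem~\ref{thm:HK}, on $\abs{M}$ and $\abs{M}_{2,\be}$, and, if $\ga>\be$, on $\be$.
\end{thm}

\begin{rem}
In \cite[Thms.~1.3, 1.4]{SX} it is assumed that $\vt'''/\vt'\in C^{0,\be_1}([0,\bar r))$ and $M\in C^{2,\be_2}$, and $\cH$ is a particular constant. With $\be_0=\min\{\be_1,\be_2\}$, the exponents there are $\be_0/(1+\be_0)<\frac12$ and $\alpha(n)\be_0$. So both theorems follow from ours, with $\alpha(n)=\frac1{3(n+2)}$.
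\end{rem}

Scheuer and Xia derive these two results from the Reilly formula of \cite{LX}, applied to the solution of a Dirichlet problem. We use Brendle's normal flow \cite[Sec.~3]{Br} and retain the term $\abs{\mr A}^2$ that he discards. The Euclidean prototype of this flow argument is due to Montiel and Ros \cite{MR}, and it was made quantitative by Julin and Niinikoski \cite{JN}. The delicate part of Brendle's proof is the limit at the horizon. We avoid it by changing the metric so that the horizon becomes a cusp (Lemma~\ref{lem:cusp}). This is similar in spirit to Bray's comparison of the Schwarzschild manifold with a cone \cite{Bray}. It rests on writing \eqref{H3} as a linear differential inequality, for which compare \cite[Sec.~2]{BFP}. The step from Theorem~\ref{thm:HK} to Theorem~\ref{thm:CMC} is a shortened form of the Codazzi argument in \cite{Br,SX}.

\section{Preliminaries}

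All our ambient metrics have the form $\ip{\cdot}{\cdot}=\bar g=dr^2+\vt^2(r)\sigma$. Ambient operators carry a bar, and we identify bilinear forms with endomorphisms. We put
\begin{equation}\label{conformal}
V=\vt'(r),\qquad X=\vt(r)\del_r,\qquad\text{so that}\qquad\bar\n X=V\bar g.
\end{equation}
In $\bbM_K$ we have $\vt=\sinh r,\ r,\ \sin r$ for $K=-1,0,1$, and
\begin{equation}\label{spaceform}
V>0,\qquad\bar\n^2V=-KV\bar g,\qquad\Rc=nK\bar g.
\end{equation}

A hypersurface has induced metric $g$, connection $\n$, second fundamental form $A=\bar\n\nu$ and mean curvature $H=\tr A$. The interior ball condition says that each of its points lies on the boundary of an open ball of radius $\rho$ contained in $\Om$. It persists when $\rho$ is decreased. The symbol $\abs{M}_{2,\be}$ stands for the usual quantitative $C^{2,\be}$-control of $M$ by local graph representations of uniform size and norm. We use only that it bounds $\abs{A}$ and the $\be$-H\"older constant of $H$, and that intrinsic balls of radius $s\leq c$ have area at least $cs^n$. The positive constants $c$ and $C$ have the dependencies listed in the theorem being proved.

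The following estimate takes us from the interior to the boundary.

\begin{lemma}\label{lem:segment}
Let $\be,T\in(0,1]$, $\Lambda>0$, $k\in\{0,1\}$ and $p=2+\frac{k+1}{\be}$. Suppose that $u\in C^0([0,T])$ satisfies $0\leq u(0)\leq\Lambda$ and $u(t)\geq u(0)-\Lambda t^\be$. Then
\[
\Big(\frac{u(0)}{2\Lambda}\Big)^p\leq\frac{2}{\Lambda^2T^{k+1}}\int_0^Tt^ku(t)^2\,dt.
\]
\end{lemma}

\begin{proof}
We have $u\geq u(0)/2$ on $[0,t_0]$, where $t_0=T\big(\frac{u(0)}{2\Lambda}\big)^{1/\be}\leq T$. So the integral is at least $u(0)^2t_0^{k+1}/8$.
\end{proof}

\section{Double stability for Serrin's problem in spaceforms}

\subsection*{A divergence identity}

Write $L=\bar\De+(n+1)K$. Given $f\in C^2(\bar\Om)$ and $R\in\bbR$, put
\begin{align*}
\psi&=Lf-1,&S&=\bar\n^2f+\big(Kf-\tfrac1{n+1}\big)\bar g,\\
P&=\tfrac12\big(\abs{\bar\n f}^2+Kf^2-R^2\big)-\tfrac1{n+1}f,&Y&=V\bar\n f-f\bar\n V-\tfrac1{n+1}X.
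\end{align*}

\begin{lemma}\label{lem:identity}
If $f=0$ on $\del\Om$, then
\[
\int_\Om(-f)V\abs{S}^2=\frac12\int_{\del\Om}(f_\nu^2-R^2)\ip{Y}{\nu}-\int_\Om\psi\big(VP+Vf\psi+\ip{\bar\n f}{Y}\big).
\]
\end{lemma}

\begin{proof}
First let $f$ be smooth, with arbitrary boundary values. From \eqref{conformal}, \eqref{spaceform} and $\Div\bar\n^2f=\bar\n\bar\De f+\Rc(\bar\n f)$ we read off
\[
\tr S=\psi,\qquad\Div S=\bar\n\psi,\qquad\bar\n P=S(\bar\n f),\qquad(\bar\n Y)^{\mathrm{sym}}=VS.
\]
Thus the symmetric tensor $E=S-\psi\bar g$ is divergence free, and the product rule gives
\begin{align*}
\Div(PY)&=S(\bar\n f,Y)+VP\psi,\\
\Div(fE(Y))&=S(\bar\n f,Y)-\psi\ip{\bar\n f}{Y}+fV(\abs{S}^2-\psi^2).
\end{align*}
Subtract and integrate:
\[
\int_{\del\Om}\ip{PY-fE(Y)}{\nu}=\int_\Om(-f)V\abs{S}^2+\int_\Om\psi\big(VP+Vf\psi+\ip{\bar\n f}{Y}\big).
\]
No third derivatives occur here, so by approximation this holds for all $f\in C^2(\bar\Om)$. If $f=0$ on $\del\Om$, then $2P=f_\nu^2-R^2$ there.
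\end{proof}

\subsection*{Proof of Theorem~\ref{thm:Serrin}}

Let $\ep$ be the bracket in \eqref{Serrin-estimate}. We may assume $\rho\leq1$. We may also assume $\abs{R}\leq\max\abs{\bar\n f}$, since truncating $R$ does not increase $\ep$. As $\psi=\phi-1$, Lemma~\ref{lem:identity} gives
\begin{equation}\label{interior}
\int_\Om(-f)V\abs{S}^2\leq C\ep.
\end{equation}

For $\xi\in\del\Om$ let $F(t,\xi)=\exp_\xi(-t\nu)$. This curve runs along a radius of the interior ball $B$ at $\xi$. For $t\leq\rho/2$, the point $\xi$ is therefore the unique nearest boundary point to $F(t,\xi)$, and so $F$ is injective on $[0,\rho/2]\times\del\Om$. Comparison with $\del B$ shows that the principal curvatures satisfy $\kappa_i\leq\vt'(\rho)/\vt(\rho)$. Hence on this set the Jacobian of $F$ is
\begin{equation}\label{Jacobian}
\prod_{i=1}^n\big(\vt'(t)-\kappa_i\vt(t)\big)\geq\Big(\frac{\vt(\rho-t)}{\vt(\rho)}\Big)^n\geq c.
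\end{equation}

The same ball carries the usual Hopf barrier. Since $\Div(V^2\bar\n(w/V))=VLw$ for all $w\in C^2$, the maximum principle applied to $w/V$ shows that $Lw\geq0$ and $w\leq0$ on the boundary imply $w\leq0$. In particular $f\leq0$ in $\Om$. With $m=\min\phi$ and $s$ the distance to the centre of $B$, the function
\[
b=-\frac{m}{(n+1)\vt'(\rho)}\int_s^\rho\vt
\]
solves $Lb=m$ in $B$ and vanishes on $\del B$. So $f\leq b$ in $B$, which gives
\begin{equation}\label{Hopf}
-f(F(t,\xi))\geq ct\quad\text{for }0\leq t\leq\rho/2,\qquad\text{and hence}\qquad f_\nu\geq c.
\end{equation}

Now apply Lemma~\ref{lem:segment} to $u(t)=\abs{S}(F(t,\xi))$, with $k=1$, $T=\rho/2$, $p=2+2/\be$ and a constant $\Lambda\geq1$ controlled by $\abs{f}_{2,\be,\Om}$. Integrating over $\xi$ and using \eqref{interior}--\eqref{Hopf}, we obtain
\[
\int_{\del\Om}\Big(\frac{\abs{S}}{2\Lambda}\Big)^p\leq C\int_{\del\Om}\int_0^{\rho/2}t\,\abs{S}^2(F(t,\xi))\,dt\leq C\int_\Om(-f)V\abs{S}^2\leq C\ep.
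\]
The restriction of $S$ to $T\del\Om$ is $f_\nu A-\frac1{n+1}g$, whose tracefree part is $f_\nu\mr A$. Thus $\abs{\mr A}\leq C\abs{S}\leq C$ by \eqref{Hopf}. With H\"older's inequality and $2/p=\be/(1+\be)$ we conclude
\[
\|\mr A\|_{2,\del\Om}^2\leq C\|S\|_{p,\del\Om}^2\leq C\min\big\{1,\ep^{\frac{\be}{1+\be}}\big\}\leq C\ep^\ga.
\]
This proves the theorem.\qed

\section{Stability for HK and the CMC problem in warped products}\label{sec:warped}

Let $\vt$ be smooth and positive on $[0,\bar r)$. The conditions from \cite{Br} are
\begin{align}
&\vt'(0)=0,\quad\vt''(0)>0,\tag{H1}\label{H1}\\
&\vt'>0\quad\text{on }(0,\bar r),\tag{H2}\label{H2}\\
&\mu:=2\frac{\vt''}{\vt}-(n-1)\frac{1-\vt'^2}{\vt^2}\quad\text{is non-decreasing on }(0,\bar r),\tag{H3}\label{H3}\\
&W:=\frac{\vt''}{\vt}+\frac{1-\vt'^2}{\vt^2}>0\quad\text{on }(0,\bar r).\tag{H4}\label{H4}
\end{align}
The Ricci tensor of a warped product over $\bbS^n$ is
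\begin{equation}\label{Ricci}
\Rc=\Big((n-1)\frac{1-\vt'^2}{\vt^2}-\frac{\vt''}{\vt}\Big)\bar g-(n-1)W\,dr\otimes dr.
\end{equation}
Together with $\bar\n^2V=\vt'''dr\otimes dr+\vt\vt'\vt''\sigma$ and \eqref{H3}, this gives, as in \cite[Prop.~2.1]{Br},
\begin{equation}\label{substatic}
\bar\De V\,\bar g-\bar\n^2V+V\Rc=\tfrac12\vt^3\mu'\sigma\geq0.
\end{equation}

\subsection*{Replacing the horizon by a cusp}

The horizon can be removed without losing \eqref{substatic}.

\begin{lemma}\label{lem:cusp}
Assume \eqref{H1}--\eqref{H3} and let $0<a<b<\bar r$. Then $\vt|_{[a,b)}$ extends to a smooth positive function on $(-\infty,b)$ which satisfies \eqref{H2} and \eqref{H3} on this whole interval, and which equals $c_1e^{c_2r}$ near $-\infty$ for some $c_1,c_2>0$.
\end{lemma}

\begin{proof}
For a positive warping function with $\vt'>0$, use $s=\vt$ as the variable and put $G(s)=(\vt'/\vt)^2$. Then $\mu=sG'+(n+1)G-(n-1)s^{-2}$, so \eqref{H3} is equivalent to
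\begin{equation}\label{linear}
sG''+(n+2)G'\geq-2(n-1)s^{-3}.
\end{equation}
For the given $\vt$, let $\eta>0$ be the minimum of $G$ on $[\vt(a),\vt(b)]$. Choose a smooth convex function $\chi$ with $\chi(y)=3\eta/4$ for $y\leq\eta/2$ and $\chi(y)=y$ for $y\geq\eta$. Then $0\leq\chi'\leq1$. Hence $\tilde G=\chi\circ G$ also satisfies \eqref{linear}, because
\[
s\tilde G''+(n+2)\tilde G'=\chi'(G)\big(sG''+(n+2)G'\big)+s\chi''(G)G'^2.
\]
Since $\vt'(0)=0$, the function $\tilde G$ is constant near $s=\vt(0)$. Extend it by this constant to $(0,\vt(0)]$, which preserves \eqref{linear}. The required extension is the solution of $\tilde\vt'=\tilde\vt\,\tilde G(\tilde\vt)^{1/2}$ with $\tilde\vt(a)=\vt(a)$. Indeed, it agrees with $\vt$ on $[a,b)$. As $\tilde G$ lies between two positive constants, it exists for all $r<a$ and tends to $0$ as $r\to-\infty$. It is therefore exponential near $-\infty$.
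\end{proof}

\subsection*{Proof of Theorem~\ref{thm:HK}}

Let $r_-=\min_Mr$ and $r_+=\max_Mr$. Apply Lemma~\ref{lem:cusp} with $a=r_-/2$ and some $b\in(r_+,\bar r)$, and work in the new warped product $(-\infty,b)\times\bbS^n$. If the horizon was part of $\del\Om$, add $\{r\leq0\}$ to $\Om$. We keep the old notation. The metric on $\cK=\{r_-/2\leq r\leq r_+\}$ is unchanged, and so are $A$ and $\de$. Now $\del\Om=M$ in both cases. The flux $\vt^{n+1}\abs{\bbS^n}$ of $X$ through a slice tends to $0$ as $r\to-\infty$, so \eqref{conformal} gives
\begin{equation}\label{volume}
\int_M\ip{X}{\nu}=(n+1)\int_\Om V.
\end{equation}

Following Brendle, let $F(\cdot,\xi)$ be the geodesic of $\hat g=V^{-2}\bar g$ which leaves $\xi\in M$ with velocity $-V\nu$. Let $\tau(\xi)\leq\infty$ be the supremum of the times $t$ for which $F(t,\xi)$ has $\hat g$-distance $t$ from $M$. Since $V$ is bounded on $\bar\Om$, this set is $\hat g$-complete, and each of its points is joined to $M$ by a shortest geodesic. The graph of the measurable function $\tau$ is a null set and $F$ is $C^1$. Hence $F$ maps $\{0<t<\tau(\xi)\}$ onto $\Om$ up to a null set.

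There are no focal points for $t<\tau(\xi)$. So near $\xi$ the map $F(t,\cdot)$ parametrises a hypersurface, which moves by $\del_tF=-V\nu$. Let $A$, $H$ and $J$ be its Weingarten map, mean curvature and area element relative to $M$, all with respect to $\bar g$. The Jacobian of $F$ is then $VJ$. The standard formulas for a normal variation read
\begin{equation}\label{evolution}
\begin{gathered}
\del_tV=-VV_\nu,\qquad\del_tJ=-VHJ,\\
\del_tA=VA^2-V_\nu A+\big(\bar\n^2V+V\overline{\mathrm{Rm}}(\cdot,\nu,\nu,\cdot)\big)\big|_{\nu^\perp},
\end{gathered}
\end{equation}
where $\overline{\mathrm{Rm}}(\cdot,\nu,\nu,\cdot)$ has trace $\Rc(\nu,\nu)$. They hold for $M\in C^2$, because $A(t,\xi)$ and $J(t,\xi)$ are given by Jacobi fields whose initial data depend only on the $2$-jet of $M$ at $\xi$.

Taking the trace and using \eqref{substatic}, we get $\del_t(H/V)\geq\abs{A}^2=H^2/n+\abs{\mr A}^2$. Thus $H$ stays positive and
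\[
-\del_t\Big(\frac{nV}{H}J\Big)\geq V^2J\Big(n+1+n\frac{\abs{\mr A}^2}{H^2}\Big).
\]
Integrate over $0<t<\tau(\xi)$, drop the nonnegative value of $nVJ/H$ at the upper end, and integrate over $M$. The area formula gives $\int_M\int_0^\tau V^2J\,dt\geq\int_\Om V$. With \eqref{volume} we arrive at
\begin{equation}\label{remainder}
\de\geq n\int_M\int_0^{\tau}\frac{V^2J}{H^2}\abs{\mr A}^2\,dt.
\end{equation}

It remains to control a collar of $M$. Decrease $\rho$ until it is smaller than $r_-/4$ and than the injectivity radius of the original metric on $\cK$. The interior ball $B$ at $\xi$ then lies in $\cK$. The geodesic spheres of radius $\rho$ in $\cK$ form a compact family of smooth embedded hypersurfaces. So they have uniformly bounded curvature, and $\hat g$-tubular neighbourhoods of a uniform width $2T\leq 1$. For $0<t\leq T$, the point $F(t,\xi)$ therefore lies in $B$ at $\hat g$-distance $t$ from $\del B$. Every curve from this point to $M$ meets $\del B$, so $\tau\geq T$.

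Comparison with $\del B$ also gives $A\leq Cg$ on $M$, and then $H>0$ gives $\abs{A}\leq C$ on $M$. For $t\leq T$, \eqref{evolution} yields $\abs{\del_tA}\leq C(1+\abs{A}^2)$, and we have $\del_t\abs{A}^2=2\tr(A\,\del_tA)$. After decreasing $T$ by a controlled amount, we thus have on $[0,T]$
\[
\abs{A}\leq C,\qquad\frac{V^2J}{H^2}\geq c,\qquad\big|\del_t\abs{\mr A}^2\big|=2\abs{\tr(\mr A\,\del_tA)}\leq C\abs{\mr A}.
\]
In particular $\abs{\mr A}$ is Lipschitz in $t$ with constant $C$. Lemma~\ref{lem:segment} with $k=0$ and $\be=1$, followed by \eqref{remainder}, gives
\[
\int_M\abs{\mr A}^3\leq C\int_M\int_0^T\abs{\mr A}^2\,dt\leq C\de.
\]
Only the metric on $\cK$ has entered these bounds, so $C$ does not depend on the cusp. Finally, H\"older's inequality and $\abs{A}\leq C$ give $\|\mr A\|_{2,M}^2\leq C\min\{1,\de^{2/3}\}$, where now $C$ also depends on $\abs{M}$.\qed

\subsection*{Proof of Theorem~\ref{thm:CMC}}

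Put $\ep=\|H_1-\cH\|_{1,M}$. By truncation we may assume $\abs{\cH}\leq\max\abs{H_1}$. The Hausdorff distance in question is at most $r_0+\pi\vt(r_0)$. So it suffices to treat the exponent $\alpha=\frac1{3(n+2)}$, under the assumption that $\ep^\be$ is smaller than a fixed small constant.

Let $0\leq u\leq C$ be a function on $M$ with $\lambda$-H\"older constant at most $C$, where $0<\lambda\leq1$. Then $u\geq\frac12\max u$ on an intrinsic ball of radius $(c\max u)^{1/\lambda}$. Hence, for $k=1,2$,
\begin{equation}\label{sup}
\max_Mu\leq C\Big(\int_Mu^k\Big)^{\frac{\lambda}{k\lambda+n}}.
\end{equation}

At a maximum point of $r$ we have $\nu=\del_r$ and $H_1\geq h:=\vt'(r_0)/\vt(r_0)\geq c$. By \eqref{sup}, $\abs{H_1-\cH}\leq C\ep^{\be/(\be+n)}\leq h/4$ on $M$. Therefore $\cH\geq3h/4$, and $H_1\geq h/2$ everywhere. Integrating $\dive X^\top=n(V-H_1\ip{X}{\nu})$ gives Minkowski's formula $\int_MV=\int_MH_1\ip{X}{\nu}$, and so
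\[
\de=\int_MV\Big(\frac1{H_1}-\frac1{\cH}\Big)+\frac1{\cH}\int_M(H_1-\cH)\ip{X}{\nu}\leq C\ep.
\]
Theorem~\ref{thm:HK} now shows $\|\mr A\|_{1,M}\leq C\ep^{1/3}$.

The contracted Codazzi equation $\dive\mr A=(n-1)\,dH_1+\Rc(\cdot,\nu)$ gives, for every tangential $C^1$-field $Z$,
\[
\int_M\Rc(Z,\nu)=\int_M\big((n-1)(H_1-\cH)\dive Z-\ip{\mr A}{\n Z}\big).
\]
This integrated form holds for $C^2$-hypersurfaces by approximation. Take $Z=\ip{\del_r}{\nu}\n r$, where $\n r=\del_r^\top$. Then $\abs{\n Z}\leq C$, and $\Rc(Z,\nu)=-(n-1)W\abs{Z}^2$ by \eqref{Ricci}. From \eqref{H4} we obtain $\int_M\abs{Z}^2\leq C\ep^{1/3}$. Now \eqref{sup} with $\lambda=1$ and $k=2$ gives
\[
\abs{\n r}^2(1-\abs{\n r}^2)=\abs{Z}^2\leq C\ep^{2\alpha}<\tfrac14.
\]
So $\abs{\n r}^2$ never equals $\frac12$. Each component of $M$ contains a critical point of $r$. Hence $\abs{\n r}^2<\frac12$ on all of $M$, and consequently $\abs{\n r}\leq C\ep^\alpha$.

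The projection of each component to $\bbS^n$ is thus a local diffeomorphism, hence a covering, and hence a diffeomorphism because $n\geq2$. If $\ip{\del_r}{\nu}$ were negative on a component, then $H$ would be negative where $r$ is maximal on it. So radial rays leave $\Om$ each time they cross $M$, and there is only one component. Therefore $M$ is the graph of a function $\varphi$ on $\bbS^n$ with
\[
\abs{d\varphi}_\sigma=\frac{\vt\abs{\n r}}{\ip{\del_r}{\nu}}\leq C\ep^\alpha.
\]
We conclude that $d(M,\{r=r_0\})\leq\max\varphi-\min\varphi\leq C\ep^\alpha$.\qed

\end{document}
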